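# The error term in the arithmetic volume formula

Claude

*Autonomous unpublished manuscript*

**Abstract.** H. Chen proved that the arithmetic volume of a Hermitian line bundle is a limit, and that the truncated Harder–Narasimhan polygons converge. We prove the volume formula with the optimal error term $O(n^{d-1}\log n)$, for every line bundle with a Hölder metric on an arithmetic variety of dimension $d$. No positivity is assumed. When the generic fibre is big, we also prove that the untruncated polygons and the $\chi$-volume converge, with a power saving. An example shows that the minimal slope need not be linearly bounded.

## 1. Introduction

Let $\mathcal X$ be an integral scheme, projective and flat over $\mathbb Z$, of dimension $d=m+1\ge2$. Let $\overline{\mathcal L}$ be a Hermitian line bundle with generic fibre $L$. Tensor products are written additively.

We call the metric *Hölder* if it is Hölder continuous after pull-back by some projective birational morphism $\mu:\mathcal X'\to\mathcal X$, where $\mathcal X'$ is normal with smooth generic fibre. Smooth metrics are Hölder.

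Give $E_n=H^0(\mathcal X,n\mathcal L)$ the sup norm. Let $R_n$ be its rank over $\mathbb Z$, and let $e_{n,1}\ge\dots\ge e_{n,R_n}$ be the negatives of the logarithms of its successive minima. Put
$$h_n(t)=\log\#\{s\in E_n:\|s\|\le e^{nt}\},\qquad \chi_n=\log\frac{\operatorname{vol}(\text{unit ball})}{\operatorname{covol}(E_n)}.$$
Let $V(t)=\limsup h_n(t)/n^d$. Then $d!\,V(0)=\widehat{\operatorname{vol}}(\overline{\mathcal L})$, and $\widehat{\operatorname{vol}}_\chi(\overline{\mathcal L})=d!\limsup\chi_n/n^d$.

When $L$ is big, let $P_n$ be the piecewise affine function on $[0,1]$ with
$$P_n(i/R_n)=\frac{e_{n,1}+\dots+e_{n,i}}{nR_n}.$$
By Minkowski's second theorem, the normalized Harder–Narasimhan polygon of [Ch08] over a number field $K$ is $[K:\mathbb Q]P_n+O(\log n/n)$. Truncation at $-t$ replaces each $e_{n,i}$ by $\max(e_{n,i},-nt)$.

### Known results

- Chen [Ch08] proved that $V(t)$ is a limit and that the truncated polygons converge. Yuan [Yu] and Boucksom–Chen [BC] gave approaches through Okounkov bodies. The limit theorem was extended to adelic curves [CM] and to quasi-projective varieties [YZ26]. These results have error $o(n^d)$.
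- Chen [Ch15] and Yuan–T. Zhang [YZ14] proved effective upper bounds. In particular, $h_n(0)\le V(0)n^d+O(n^{d-1}\log n)$ for big $\overline{\mathcal L}$.
- Gillet–Soulé [GS92] gave a two-sided error term for $\chi_n$ when $\mathcal L$ is ample, the generic fibre is smooth, and the metric is smooth and positive.
- For ratios of volumes of unit balls, a purely archimedean problem, rates were obtained in [DMN]. The rate $\log n/n$ on Riemann surfaces is in [RS].
- The limit of $\chi_n/n^d$ exists when $L$ is big and $e_{n,R_n}\ge-Cn$; see [Lu]. In [Lu, Introduction] this bound is attributed to Ikoma [Ik] in general over number fields. Theorem C shows that it fails in that generality, and we do not use it.

To my knowledge, no rate of convergence for $h_n(0)/n^d$ was known for general $\overline{\mathcal L}$.

### New results

**Theorem A.** *Suppose the metric is Hölder. There is $C$ such that for all $n\ge2$ and $t\in\mathbb R$,*
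$$|h_n(t)-V(t)n^d|\le Cn^{d-1}(\log n+|t|).$$
*In particular,*
$$\widehat h^0(\mathcal X,n\overline{\mathcal L})=\widehat{\operatorname{vol}}(\overline{\mathcal L})\frac{n^d}{d!}+O(n^{d-1}\log n).$$
*For every $d\ge2$ there is an example in which the error has exactly this order.*

**Theorem B.** *Suppose $L$ is big and the metric is Hölder. Then $\widehat{\operatorname{vol}}_\chi(\overline{\mathcal L})$ is finite, and there is a continuous concave function $P$ on $[0,1]$ such that*
$$\chi_n=\widehat{\operatorname{vol}}_\chi(\overline{\mathcal L})\frac{n^d}{d!}+O(n^{d-1/d}\log n),\qquad \sup_{[0,1]}|P_n-P|=O(n^{-1/d}\log n).$$
*Polygons truncated at any fixed level converge uniformly at rate $O(\log n/n)$. For a merely continuous metric, $\chi_n/n^d$ still converges and $P_n$ still converges uniformly.*

The exponent $1/d$ is not claimed to be optimal.

**Theorem C.** *There is an example with $d=3$, a smooth metric, and $L$ nef and big on a smooth surface, such that $e_{n,R_n}\le-cn^2$ for some $c>0$ and all large $n$.*

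To prove Theorem A we write $\mathcal L=\mathcal A-\mathcal D$, with $\mathcal A$ ample and $\mathcal D$ a horizontal prime divisor. We first get a sharp estimate for $\mathcal A$, with a metric that depends on $n$. A *lower* bound for $\mathcal L$ then follows from an *upper* bound for the number of leading terms of small sections along $\mathcal D$. Leading terms multiply, so sumset estimates give that upper bound.

## 2. Tools

### Lattices and valuations

For a normed lattice $M$ of rank $R$, define $\widehat h^0(M)$ as the logarithm of the number of points in the unit ball, and define $\chi(M)$ and $e_i$ as above. By Minkowski's second theorem and [GS91],
$$\widehat h^0(M)=\sum_i\max(e_i,0)+O(R\log 2R),\qquad \chi(M)=\sum_ie_i+O(R\log 2R).\tag{1}$$
So distorting the norm by a factor at most $e^c$ changes both invariants by $O(R(c+\log2R))$. For a saturated sublattice $M'$, with the induced and quotient norms,
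$$\chi(M)=\chi(M')+\chi(M/M')+O(R\log2R).\tag{2}$$
This follows from John's theorem and the multiplicativity of Euclidean covolumes.

We use the following construction from [BC]. Let $K$ be a number field of degree $\kappa$, and write $|a|=\max_\sigma|\sigma(a)|$ for $a\in K\otimes\mathbb R$. Let $Y$ be a smooth connected projective $K$-variety with a rational point. The lexicographically first exponent of the Taylor expansion at that point defines a valuation $\nu$ on nonzero sections of line bundles, with values in $\mathbb N^{\dim Y}$.

It is additive on products, and a $K$-space of sections of dimension $r$ has exactly $r$ values. On sections of $aL_1+a'L_2$, with $L_1,L_2$ fixed, it is $O(|a|+|a'|)$. See [LM, §1].

Let $M$ be an $\mathcal O_K$-lattice of sections, with a norm satisfying $\|ax\|\le|a|\|x\|$. Let $F^u$ be the $K$-span of $\{x\in M:\|x\|\le e^{-u}\}$. For $\alpha\in\nu(M\setminus0)$ put
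$$g(\alpha)=\max\{u:\alpha\in\nu(F^u\setminus0)\}.$$
Up to $O_K(1)$, the $e_i$ are the values of $g$, each repeated $\kappa$ times. So (1) holds with $\kappa\sum_\alpha$ and $g(\alpha)$ in place of $\sum_i$ and $e_i$. In a graded algebra with submultiplicative norms, $g$ is superadditive.

**Lemma 1.** *Let $\Gamma_k\subset\mathbb Z^m$ be finite sets and $f_k:\Gamma_k\to\mathbb R_{\ge0}$ functions, for $k\ge1$. Suppose that for all $\alpha_1,\dots,\alpha_k\in\Gamma_1$,*
$$\textstyle\sum\alpha_i\in\Gamma_k\quad\text{and}\quad f_k(\sum\alpha_i)\ge\sum f_1(\alpha_i).$$
*If $\Gamma_1\subset[0,N]^m$ and $f_1\le M$, with $M,N\ge1$, then*
$$\liminf_{k\to\infty}k^{-d}\sum_{\Gamma_k}f_k\ \ge\ \sum_{\Gamma_1}f_1-C_d(N^m+MN^{m-1}).$$

*Proof.* Let $\Omega$ be a compact convex subset of a coordinate box in $\mathbb R^d$ with sides $N_i\ge1$. We claim that a coset of a sublattice of index $\iota$ in $\mathbb Z^d$ has at most
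$$\operatorname{vol}(\Omega)/\iota+C_d\sum_i\prod_{j\ne i}N_j\tag{3}$$
points in $\Omega$.

This is clear in dimension one. In general, the last coordinate runs through a progression of some step $a\ge1$, and each slice is a coset of index $\iota/a$. The volume $w(x)$ of the slice of $\Omega$ has intervals as superlevel sets, by Brunn–Minkowski. So its sum over the progression is at most $a^{-1}\int w+\max w$. At most $N_d+1$ slices meet $\Omega$, and (3) follows by induction.

Now put $\Sigma=\{(\alpha,l)\in\Gamma_1\times\mathbb Z:0\le l\le f_1(\alpha)\}$. Then $\#\Sigma\ge\sum f_1$, and the $k$-fold sumset satisfies
$$\#(k\Sigma)\le\sum f_k+(kN+1)^m.$$
If $\Sigma$ lies in a hyperplane, some coordinate projection is injective on it. Then $\#\Sigma=O(N^m+MN^{m-1})$ and there is nothing to prove.

Otherwise the differences of elements of $\Sigma$ generate a lattice of finite index $\iota$. Khovanskii's theorem [Kh] says that $\#(k\Sigma)/k^d\to\operatorname{vol}(\operatorname{conv}\Sigma)/\iota$. Apply (3) to $\operatorname{conv}\Sigma$. ∎

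### Two estimates for norms

**Lemma 2.** *Fix Hermitian line bundles $\overline{\mathcal H}_1,\dots,\overline{\mathcal H}_q$ on an integral projective flat $\mathbb Z$-scheme. Every nonzero section $s$ of $\sum a_i\mathcal H_i$ satisfies $\|s\|\ge\exp(-C\sum|a_i|)$.*

*Proof.* Take a finite surjection from the generic fibre onto a projective space. The preimages of the points whose coordinates are roots of unity are Zariski dense, and each $h_{\overline{\mathcal H}_i}$ is bounded on them. Choose such a point $x$ with $s(x)\neq0$. Then $-\log\|s\|\le\sum a_ih_{\overline{\mathcal H}_i}(x)$. ∎

In particular $e_{n,1}\le Cn$, and $V(t)=O(1+|t|)$.

**Lemma 3.** *Let $L$ and $B$ have $\theta$-Hölder metrics on a compact complex manifold, with $0<\theta\le1$. Let $b$ be a section of $B$ that vanishes identically on no component.*

*(a) For $n\ge2$ and $x\in H^0(nL)$, we have $\|x\|\le n^C\|bx\|$.*

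*(b) If $\operatorname{div}b$ is smooth, there is $\delta_0\in(0,1)$ such that for $0<\delta\le\delta_0$, $0\le i\le n$ and $x\in H^0(nL+iB)$,*
$$\|x\|\le e^{Cn\delta^\theta}\sup_{|b|\ge\delta}|x|.$$

*Proof.* (a) On finitely many charts, $b$ is a unit times a monic polynomial in $z_1$ of degree at most $q$. Let $r$ be a small constant times $n^{-1/\theta}$. Each point is the centre of a circle in the $z_1$-direction, of radius between $r$ and $2r$, at distance at least $r/(2q+2)$ from the roots. On this circle $|b|\ge cr^q$. The weight of $nL$ varies by $O(1)$ on the disc. Apply the maximum principle.

(b) A point with $|b|<\delta$ lies in a disc of radius $O(\delta)$, transverse to $\operatorname{div}b$, whose boundary lies in $\{|b|\ge\delta\}$. The weight varies by $O(n\delta^\theta)$ on this disc. Apply the maximum principle again. ∎

## 3. Proof of Theorem A

Put $\tau=\log n+|t|$. Implied constants do not depend on $n$ or $t$ unless we say so. We may assume that $n$ is large.

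### 3.1. Reductions

**Passing to $\mathcal X'$.** Mark the invariants of $\mu^*\overline{\mathcal L}$ with a prime. We have $0\le h_n(t)\le h_n'(t)$. If $L$ is not big, then $R'_n=o(n^m)$, so $V=V'=0$ and the theorem for $\mathcal X'$ suffices.

If $L$ is big, some $E_a$ contains a nonzero section with values in the annihilator of $\mu_*\mathcal O_{\mathcal X'}/\mathcal O_{\mathcal X}$. Multiplication by it embeds $E'_{n-a}$ in $E_n$. By (1),
$$h'_{n-a}(t)-O(n^m\tau)\le h_n(t)\le h'_n(t).$$
So $V=V'$, and we may assume $\mathcal X=\mathcal X'$.

**Making $m\ge2$.** On $\mathcal X\times\mathbb P^1$, take $\overline{\mathcal L}\boxtimes\mathcal O(1)$, where $\mathcal O(1)$ has the Lipschitz metric $|f(z)|/\max(1,|z|)$. A section $\sum_{i=0}^nx_iz^i$ has norm between $\max\|x_i\|$ and $(n+1)\max\|x_i\|$. The new counting function is therefore $(n+1)h_n(t)+O(n^d\log n)$. So the theorem for the product implies it for $\mathcal X$.

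**Choosing the divisor.** Write $H^0(\mathcal X,\mathcal O)=\mathcal O_K$. The generic fibre $X$ is smooth and geometrically connected over $K$. Only finitely many fibres over $\operatorname{Spec}\mathcal O_K$ fail to be integral.

Let $\mathcal B$ be a high multiple of an ample bundle, so that $\mathcal A=\mathcal L+\mathcal B$ is ample. Choose $b\in H^0(\mathcal B)$ not vanishing at any generic point of those fibres. This condition holds on a whole congruence class of sections, and such a class is Zariski dense in $H^0(X,B)$. By Bertini, we may also require that $D=\operatorname{div}(b)_K$ be smooth and geometrically connected.

The vertical part of $\operatorname{div}b$ is pulled back from $\operatorname{Spec}\mathcal O_K$. Remove it by twisting $\mathcal A$ and $\mathcal B$. Since $\mathcal X$ is normal, $\mathcal D=\operatorname{div}b$ is then integral and flat over $\mathcal O_K$.

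Finally, extend $K$ to a field $K'$ over which $D$ has a point. The schemes $\mathcal X$ and $\mathcal D$ stay integral and flat; normality is no longer needed. The lattice $E_n\otimes\mathcal O_{K'}$ contains $E_n^{\oplus[K':K]}$, with quotient killed by a fixed integer and with uniformly equivalent norm. So $h_n(t)$ is multiplied by $[K':K]$, up to $O(n^m\log n)$. We rename $K'$ as $K$, and fix valuations $\nu_X$ and $\nu_D$.

### 3.2. The upper bound

Give $E_{kn}$ the norm $e^{-knt}\|\cdot\|$, and let $g_k$ be the associated function. Apply Lemma 1 to $g_k$ on $\{g_k\ge0\}$. We may take $N=O(n)$ and, by Lemma 2, $M=O(n\tau)$. With (1) this gives
$$h_n(t)\le V(t)n^d+O(n^m\tau).$$

### 3.3. An auxiliary metric

Fix a smooth metric on $B$ with $|b|\le1$, and give $A=L+B$ the product metric. Let $\theta$ be a Hölder exponent. **Fix $n$ and $t$**, and put $\delta=n^{-1/\theta}$. On $\Lambda_N=H^0(\mathcal X,N\mathcal A)$ use the submultiplicative norms
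$$\|s\|_*=e^{-Nt}\sup\frac{|s|}{\max(|b|,\delta)^N}.$$

For $0\le j\le N$ put $\Lambda_N^j=b^jH^0(N\mathcal A-j\mathcal B)$, so that $\Lambda_N^N=b^NE_N$. The leading term map $s\mapsto(s/b^j)|_{\mathcal D}$ gives an injection
$$\Lambda_N^j/\Lambda_N^{j+1}\hookrightarrow H^0(\mathcal D,N\mathcal A-j\mathcal B)\qquad(j<N).$$
The target is torsion-free. Lemma 3(b), applied with $\delta_0$, gives
$$\|s/b^j\|\le C^n\|s\|\le C^ne^{nt}\|s\|_*\qquad(s\in\Lambda_n^j\otimes\mathbb R).\tag{4}$$

Clearly $\|b^Nx\|_*\le e^{-Nt}\|x\|$ for $x\in E_N$. For $N=n$, Lemma 3(b) gives the reverse inequality up to a constant factor, because $n\delta^\theta=1$. Hence
$$\widehat h^0(\Lambda_{kn}^{kn})\ge h_{kn}(t),\qquad \widehat h^0(\Lambda_n^n)\le h_n(t)+O(n^m\log n).\tag{5}$$

In the next three steps, all limits are taken as $k\to\infty$ with $n$, $t$ and $\delta$ fixed.

### Step 1. Volumes of balls for $\mathcal A$

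We show that $\lim k^{-d}\chi(\Lambda_{kn})$ exists and that
$$\chi(\Lambda_n)\ge\lim k^{-d}\chi(\Lambda_{kn})-O(n^m\tau).\tag{6}$$
The convexity argument is adapted from [BBGZ, §7].

Fix a smooth conjugation-invariant metric $|\cdot|_0$ on $A$ with positive Chern form $\omega$. Write $\|s\|_*^2=\sup|s|_0^2e^{-N\psi}$. Then $T:=\sup|\psi|=O(\tau)$, and the Hölder constant of $\psi$ is $O(1/\delta)$.

For a bounded function $w$ on $\mathcal X(\mathbb C)$, consider the Hermitian form $\int|s|_0^2e^{-w}\omega^m$ on $\Lambda_N\otimes\mathbb C$. Let $\Delta_N(w)$ be minus the logarithm of its determinant, in an orthonormal basis for $w=0$. It is increasing in $w$.

For $N\ge n$, use the submean inequality on balls of radius comparable to $(\delta/N)^{1/\theta}$. It shows that $\|\cdot\|_*$ and the $L^2$ norm with $w=N\psi$ agree up to a factor $N^{O(1)}$. For $w=0$, the Gillet–Soulé theorem [GS92, Theorem 8] says that $\chi$ equals $c_0N^d+O(N^m\log N)$, for a constant $c_0$. Therefore
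$$\chi(\Lambda_N)=c_0N^d+\tfrac12\Delta_N(N\psi)+O(N^m\log N)\qquad(N\ge n).\tag{7}$$

Let $u$ be the largest $\omega$-plurisubharmonic function below $\psi$; then $|u|\le T$. The theorem of Berman–Boucksom [BB, Theorem A] says that
$$\lim_{N\to\infty}\frac{\Delta_N(N\psi)}{N^d}=\frac{\mathcal E(u)}{m!},\qquad \mathcal E(u)=\frac1d\sum_{j=0}^m\int u\,(\omega+dd^cu)^j\wedge\omega^{m-j}.\tag{8}$$

Let $(u_s)_{0\le s\le1}$ be the weak geodesic from $0$ to $u$. It is convex and $T$-Lipschitz in $s$, and $\mathcal E(u_s)=s\mathcal E(u)$; see [Be15, §2.2] and [BBGZ, §6]. Concavity of $\mathcal E$ gives $\mathcal E(u_s)\le\int u_s\,\omega^m$. Divide by $s$ and let $s\to0$:
$$\mathcal E(u)\le\int\dot u_0\,\omega^m,\qquad|\dot u_0|\le T.\tag{9}$$

Fix $c>0$ with $c\omega+\operatorname{Ric}\omega>0$, where $\operatorname{Ric}\omega$ is the induced Chern form of $-K_X$. Put $F(s)=\Delta_n((n-c)u_s)$. The weights $(n-c)u_s$ define a family of metrics on $nA-K_X$ that is plurisubharmonic jointly in the point and the complexified parameter. By Berndtsson's positivity theorem for adjoint bundles, $F$ is convex. See [Be09], and [BBGZ, §7] for nonsmooth weights.

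The Bergman function of $nA$ for $w=0$ satisfies $\rho_n=n^m/m!+O(n^{m-1})$ uniformly [Ze]. Since $F(0)=0$, convexity and (9) give
$$F(1)\ge F'(0)=(n-c)\int\dot u_0\,\rho_n\,\omega^m\ge\frac{n^d}{m!}\mathcal E(u)-O(Tn^m).$$
Finally $n\psi\ge(n-c)u-cT$, so $\Delta_n(n\psi)\ge F(1)-O(Tn^m)$. Together with (7) and (8), this proves (6).

### Step 2. Small sections of $\mathcal A$

We show that
$$\widehat h^0(\Lambda_n)\ge\limsup k^{-d}\,\widehat h^0(\Lambda_{kn})-O(n^m\tau).\tag{10}$$

Let $g_k$ be the function attached to $\Lambda_{kn}$ and $\nu_X$. The section ring of $\mathcal A$ is finitely generated, so $g_k\ge-kM$ for some $M=O(n\tau)$. The functions
$$f_k=\min(g_k,0)+kM$$
satisfy the hypotheses of Lemma 1. Since $h^0(X,NA)$ is eventually a polynomial of degree $m$ in $N$,
$$\lim k^{-d}\,kM\,h^0(X,knA)=M\,h^0(X,nA)+O(Mn^{m-1}).$$
Lemma 1 therefore gives
$$\sum\min(g_1,0)\le\liminf k^{-d}\sum\min(g_k,0)+O(n^m\tau).$$
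By (1), this says
$$(\chi-\widehat h^0)(\Lambda_n)\le\liminf k^{-d}(\chi-\widehat h^0)(\Lambda_{kn})+O(n^m\tau).$$
Subtracting this from (6) gives (10).

### Step 3. Removing the divisor

We show that
$$\widehat h^0(\Lambda_n)-\widehat h^0(\Lambda_n^n)\le\liminf k^{-d}\big(\widehat h^0(\Lambda_{kn})-\widehat h^0(\Lambda_{kn}^{kn})\big)+O(n^m\tau).\tag{11}$$
For $j<n$, let $Z_j$ be the image of $\{s\in\Lambda_n^j:\|s\|_*\le1\}$ in $\Lambda_n^j/\Lambda_n^{j+1}$.

**(a) Counting by leading terms.** The usual pigeonhole argument doubles the radius at each of the $n$ stages, which costs too much. We use Gaussian sums instead.

Let $R=\operatorname{rk}_{\mathbb Z}\Lambda_n$. By John's theorem there is a Euclidean norm with $\sqrt R\|x\|_*\le|x|_2\le R\|x\|_*$. Put $\Theta_j=\sum_{x\in\Lambda_n^j}e^{-\pi|x|_2^2}$. Poisson summation gives two standard facts [Ba, §1]:

- the Gaussian sum over any translate of $\Lambda_n^j$ is at most $\Theta_j$;
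- $\sum_{x\in\Lambda_n^j}|x|_2^2\,e^{-\pi|x|_2^2}\le\frac R{2\pi}\Theta_j$.

By the second fact, the points with $|x|_2\le\sqrt R$ carry at least half of $\Theta_j$. These points have $\|x\|_*\le1$. By the first fact,
$$\Theta_j\le2\,\#Z_j\,\Theta_{j+1}\quad(j<n),\qquad \Theta_n\le2\exp\widehat h^0(\Lambda_n^n).$$
Also $\Theta_0\ge e^{-\pi}\#\{x\in\Lambda_n:\|x\|_*\le1/R\}$. Using (1), we get
$$\widehat h^0(\Lambda_n)-\widehat h^0(\Lambda_n^n)\le\sum_{j<n}\log\#Z_j+O(n^m\log n).\tag{12}$$

**(b) The algebra of leading terms.** For each $j<n$ and each $s\in\Lambda_n^j\setminus\Lambda_n^{j+1}$ with $\|s\|_*\le1$, take a variable $X_s$ of bidegree $(1,j)$. Let $\mathcal P$ be the polynomial ring over $\mathcal O_K$ in these finitely many variables. Give it the $\ell^1$ norm on coefficients.

Evaluation $X_s\mapsto s$ maps $\mathcal P_{k,j}$ to $\Lambda_{kn}^j$ without increasing norms. Taking leading terms gives a bigraded ring homomorphism with components
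$$\mathcal P_{k,j}\longrightarrow H^0(\mathcal D,kn\mathcal A-j\mathcal B).$$
Let $Q_{k,j}$ be its image, **with the quotient norm from $\mathcal P_{k,j}\otimes\mathbb R$**. For $k\geq1$, only indices $j<kn$ occur. These norms are submultiplicative, and $\sum_j\operatorname{rk}Q_{k,j}\le\operatorname{rk}\Lambda_{kn}$. The set $Z_j$ lies in the unit ball of $Q_{1,j}$.

Put
$$\Gamma_k=\{(j,\nu_D(q)):0\ne q\in Q_{k,j}\}\subset\mathbb Z^m,$$
and let $f_k(j,\cdot)$ be the function $g$ attached to $Q_{k,j}$. Then $f_k\ge0$, because the images of monomials span $Q_{k,j}$. Also $\Gamma_1\subset[0,Cn]^m$. By (4) and Lemma 2 on $\mathcal D$, every nonzero element of $Q_{1,j}$ has norm at least $e^{-Cn-nt}$. So $f_1=O(n\tau)$. Lemma 1 and (1) give
$$\sum_j\log\#Z_j\le\sum_j\widehat h^0(Q_{1,j})\le\liminf k^{-d}\sum_j\widehat h^0(Q_{k,j})+O(n^m\tau).\tag{13}$$

**(c) Lifting.** In this paragraph, constants may depend on $n$ and $t$, but not on $k$ or $j$.

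The kernel $I$ of $\mathcal P\to Q$ has finitely many bihomogeneous generators. Multiply them by monomials and by a $\mathbb Z$-basis of $\mathcal O_K$. This shows that each group $I_{k,j}$ is generated by elements of norm $O(1)$. Its rank is $k^{O(1)}$. So every point of $I_{k,j}\otimes\mathbb R$ is within distance $k^{O(1)}$ of $I_{k,j}$.

It follows that each $q\in Q_{k,j}$ of norm at most $1$ has a lift in $\mathcal P_{k,j}$ of norm $k^{O(1)}$. Fix one such lift for each $j$ and $q$, and let $\tilde q\in\Lambda_{kn}^j$ be its evaluation. Consider the sums
$$y+\sum_{j<kn}\tilde q_j,$$
where $y\in\Lambda_{kn}^{kn}$ and all $q_j\in Q_{k,j}$ have norm at most $1$. These sums have norm $k^{O(1)}$. They are pairwise distinct, as one sees at the first index $j$ where two choices differ. By (1),
$$\widehat h^0(\Lambda_{kn}^{kn})+\sum_j\widehat h^0(Q_{k,j})\le\widehat h^0(\Lambda_{kn})+O(k^m\log k).$$
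The last term is $o(k^d)$, so its dependence on $n$ and $t$ disappears in the limit. With (12) and (13), this proves (11).

### 3.4. Conclusion

Subtracting (11) from (10) gives
$$\widehat h^0(\Lambda_n^n)\ge\limsup k^{-d}\,\widehat h^0(\Lambda_{kn}^{kn})-O(n^m\tau).$$
By Chen's theorem [Ch08], $k^{-d}h_{kn}(t)\to V(t)n^d$. So (5) yields
$$h_n(t)\ge V(t)n^d-O(n^m\tau),$$
which is the required lower bound.

For optimality, take $\mathcal O(1)$ on $\mathbb P^m_{\mathbb Z}$ with the Lipschitz metric $|f(x)|/\max|x_i|$. The sup norm dominates the Euclidean norm of the coefficients, and monomials have norm $1$. So all $e_{n,i}$ vanish and $V(1)=1/m!$.

The unit cubes centred at the points counted by $h_n(1)$ lie in a Euclidean ball of radius $e^n+\sqrt{R_n}$. Comparing volumes gives
$$h_n(1)\le nR_n-\tfrac12R_n\log R_n+O(R_n)=V(1)n^d-\frac{m}{2\,m!}n^m\log n+O(n^m).$$
Multiplying the metric by $e^{-1}$ gives the example. ∎

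## 4. Proof of Theorem B

Assume that $L$ is big and the metric is Hölder. For fixed $n$, we have $h_n(t)/t\to nR_n$ as $t\to\infty$. Dividing Theorem A by $t$ therefore gives
$$R_n=vn^m+O(n^{m-1}),\qquad v=\lim_{t\to\infty}V(t)/t>0.\tag{14}$$
Put $S_n(t)=\sum_i\max(e_{n,i},-nt)$ and $S(t)=V(t)-vt$. By (1), (14) and Theorem A,
$$S_n(t)=S(t)n^d+O\big(n^m(\log n+|t|)\big).\tag{15}$$
Thus $S$ is nonincreasing, and
$$\chi_n/n^d\le S(t)+C(\log n+t)/n\qquad(t\ge0).\tag{16}$$

Let $S_\infty=\lim_{t\to\infty}S(t)$. We will show that $S_\infty$ is finite and that
$$\chi_n/n^d=S_\infty+O(\varepsilon_n),\qquad S(n^{m/d})=S_\infty+O(\varepsilon_n),\qquad\varepsilon_n=n^{-1/d}\log n.\tag{17}$$

If $m=1$, then $L$ is ample and its section ring is finitely generated. So $e_{n,i}\ge-Cn$, and (17) follows from (15). We therefore assume $m\ge2$ while proving (17).

### 4.1. Quotient lattices

**Lemma 4.** *Let $\mathcal G\subset\mu_*\mathcal O_{\mathcal X'}$ be coherent, and put $G_n=H^0(\mathcal X,\mathcal G\otimes n\mathcal L)\subset E_n'$. The torsion of $E'_n/G_n$ is killed by a positive integer independent of $n$. Every $s\in E'_n\setminus G_{n,\mathbb Q}$ has distance at least $e^{-Cn}$ from $G_{n,\mathbb R}$.*

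*Proof.* A graded prime filtration gives
$$\mathcal G=\mathcal G_0\subset\dots\subset\mathcal G_l=\mu_*\mathcal O_{\mathcal X'},$$
where each $\mathcal G_i/\mathcal G_{i-1}$ is a line bundle $\mathcal H_i$ on an integral closed subscheme $\mathcal Z_i$. Let $c$ be a positive integer killing the $\mathbb Z$-torsion of every $\mathcal G_l/\mathcal G_i$. This proves the first assertion.

Take the least $i$ such that $s$ is a section of $\mathcal G_i\otimes n\mathcal L$ on the generic fibre. Then $i\ge1$, the scheme $\mathcal Z_i$ is flat over $\mathbb Z$, and $cs\in H^0(\mathcal G_i\otimes n\mathcal L)$. Its image $\varphi_i(cs)$ in $H^0(\mathcal Z_i,\mathcal H_i+n\mathcal L)$ is nonzero. Fix a metric on $\mathcal H_i$. By Lemma 2, $\|\varphi_i(cs)\|\ge e^{-Cn}$.

Over a small Stein open set $W\subset\mathcal X(\mathbb C)$, the sections of $\mathcal G_i^{\rm an}$ form a closed subspace of the Fréchet space $\mathcal O(\mu^{-1}W)$. The map $\varphi_i$ is continuous on it, being a morphism of coherent analytic sheaves. Trivializing $L$ on finitely many such sets gives $\|\varphi_i(y)\|\le C^n\|y\|$ for all complex sections $y$ of $\mathcal G_i\otimes n\mathcal L$. Since $\varphi_i$ kills $G_{n,\mathbb R}$, the second assertion follows. ∎

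Take $\mathcal G=\mathcal O_{\mathcal X}$. Since $V=V'$, (14) shows that $E'_n/E_n$ has rank $O(n^{m-1})$. Then Lemma 4, (1) and (2) give
$$\chi_n\ge\chi'_n-O(n^m\log n).$$
We also have $S=S'$, and (16) holds on $\mathcal X$. So it suffices to prove (17) when $\mathcal X=\mathcal X'$, which we now assume.

For a subspace $U\subset E_{n,\mathbb Q}$, write $\chi(U)=\chi(U\cap E_n)$.

**Lemma 5.** *Fix $0\ne\sigma\in E_a$. For a subspace $U\subset E_{n+a,\mathbb Q}$, put $(U:\sigma)=\{x\in E_{n,\mathbb Q}:\sigma x\in U\}$. Then, with $C$ independent of $U$ and of $n\ge2$,*
$$\chi(U:\sigma)\ge\chi(U)-Cn^m\log n.$$

*Proof.* Let $M=U\cap E_{n+a}$ and $M'=M\cap\sigma E_{n,\mathbb Q}$. By (14), $M/M'$ has rank $O(n^{m-1})$. By Lemma 4 for the ideal of $\sigma$, its first minimum is at least $e^{-Cn}$. So $\chi(M')\ge\chi(M)-O(n^m\log n)$.

The lattice $\sigma\big((U:\sigma)\cap E_n\big)$ lies between $cM'$ and $M'$, for a fixed integer $c$. Now apply Lemma 3(a) to $\sigma$. ∎

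**Lemma 6.** *We have $\chi_n\ge-Cn^d$, and $e_{n,i}\ge-Cn^d$ for all $i$.*

*Proof.* Choose $\mathcal A$ and $b$ as in §3.1; no extension of $K$ is needed. Give $\Lambda_n$ its ordinary sup norm. Finite generation gives $\chi(\Lambda_n)\ge-Cn^d$.

A nonzero class in $\Lambda_n/b^nE_n$ has a nonzero leading term of some order $j<n$. This term is unchanged on adding elements of $b^nE_{n,\mathbb R}$. By (4) and Lemma 2, the quotient has first minimum at least $e^{-Cn}$. So (2) gives $\chi(b^nE_n)\ge-Cn^d$. Then (4) with $j=n$ gives $\chi_n\ge-Cn^d$.

The second bound follows from (1) and $e_{n,1}\le Cn$. ∎

By Lemma 6 and (16), $S_\infty$ is finite.

### 4.2. Products of sections of low degree

The next lemma adapts the proof of Fujita approximation by Demailly, Ein and Lazarsfeld [DEL]. A product of spaces of sections means the span of the products.

**Lemma 7.** *There are $a\ge1$ and $0\ne\sigma\in E_a$ with the following property. If $n=kp+l$, with $0\le l<p$ and $k\ge m$, then*
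$$\sigma^{k+l+1}H^0(X,nL)\subset H^0(X,(p+a)L)^{k-m}\cdot H^0(X,qL),\qquad q=mp+l+(m+l+1)a.$$

*Proof.* Choose a very ample $H$ such that $G=K_X+(m+1)H$ has a nonzero section $\gamma$ and $L+G$ is ample. Since $L$ is big, some $aL-G$ has a nonzero section $\gamma'$. Put $\sigma=\gamma\gamma'$, scaled to be integral. We may check the inclusion after extending $K$ to $\mathbb C$.

Let $J=\mathcal J(\|pL\|)$ be the asymptotic multiplier ideal. We use two facts from [La, 11.1.8, 11.2.4, 11.2.13]:

- $\mathcal O(pL+G)\otimes J$ is globally generated;
- every section of $nL$ has values in $\mathcal J(\|nL\|)\subset J^k$.

Let $\pi:Y\to X$ be a log resolution with $J\mathcal O_Y=\mathcal O(-F)$. Then $M=\pi^*(pL+G)-F$ is generated by a space $W$ spanned by $m+1$ sections. Put
$$N_i=K_Y+\pi^*\big((m+1)H+l(L+G)\big)+iM.$$
For $i\ge0$, Kawamata–Viehweg vanishing kills the higher cohomology of $N_i$. The Koszul complex of the $m+1$ sections then shows that $H^0(N_i)=W\cdot H^0(N_{i-1})$ for $i\ge m+1$.

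Let $x\in H^0(nL)$. Since $K_{Y/X}$ is effective, $\gamma^{k+l+1}x$ defines a section of $N_k$. It therefore lies in
$$W^{k-m}H^0(N_m)\subset H^0(pL+G)^{k-m}\cdot H^0\big((mp+l)L+(m+l+1)G\big).$$
Multiply by $(\gamma')^{k+l+1}$. ∎

### 4.3. Proof of (17)

Let $n\ge mp^2$, and write $n=kp+l$ with $0\le l<p$. Put $j=k+l+1\le2n/p$ and $n'=n+aj$.

In Lemma 7, both $p+a$ and $q$ are $O(p)$. By Lemma 6, the corresponding spaces are spanned by integral sections of norm at most $e^{Cp^d}$. So there is a constant $C_1$ such that, with $t_p=C_1p^m$,
$$\sigma^jE_{n,\mathbb Q}\subset U:=\operatorname{span}_{\mathbb Q}\{s\in E_{n'}:\|s\|\le e^{n't_p}\}.$$

The numbers $e_i$ for the lattice $U\cap E_{n'}$ are exactly those $e_{n',i}$ that are at least $-n't_p$. Hence $\chi(U)\ge S_{n'}(t_p)-O(n^m\log n)$.

Apply Lemma 5 $j$ times, starting from $U$. The final subspace is all of $E_{n,\mathbb Q}$. Using (15) and the boundedness of $S$ on $[0,\infty)$, we obtain
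$$\frac{\chi_n}{n^d}\ge S(t_p)-C\Big(\frac{\log n}p+\frac{p^m}n\Big).\tag{18}$$

For $p\ge m$, take $n=p^d$ and compare (18) with (16) at $t=t_{2p}$. This gives $S(t_p)-S(t_{2p})\le C(\log p)/p$. Summing over $p,2p,4p,\dots$ gives
$$0\le S(t_p)-S_\infty\le C(\log p)/p.$$
By monotonicity, $S(t)-S_\infty=O(t^{-1/m}\log t)$ for large $t$. This is the second estimate in (17). The first follows from (16) with $t=n^{m/d}$ and (18) with $p=\lfloor n^{1/d}\rfloor$.

This proves the formula for $\chi_n$, with $\widehat{\operatorname{vol}}_\chi(\overline{\mathcal L})=d!\,S_\infty$.

### 4.4. The polygons

Return to a general $\mathcal X$, and choose $C_2$ with $e_{n,1}\le C_2n$. Legendre duality gives
$$P_n(x)=\inf_{t\ge-C_2}\Big(\frac{S_n(t)}{nR_n}+t(1-x)\Big)\qquad(0\le x\le1).\tag{19}$$

For $-C_2\le t\le n^{m/d}$, (15) gives $S_n(t)/n^d=S(t)+O(\varepsilon_n)$. For larger $t$ the same estimate follows from (17), because
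$$\sum_ie_{n,i}\le S_n(t)\le S_n(n^{m/d}),\qquad S_\infty\le S(t)\le S(n^{m/d}).$$
By (14), $S_n(t)/(nR_n)=S(t)/v+O(\varepsilon_n)$ uniformly for $t\ge-C_2$. So (19) gives $\sup|P_n-P|=O(\varepsilon_n)$, where
$$P(x)=\inf_{t\ge-C_2}\big(S(t)/v+t(1-x)\big).$$

Truncation at $-t_0$ replaces $S_n(t)$ by $S_n(\min(t,t_0))$ in (19), where we take $C_2\ge|t_0|$. Then (14) and (15) give the rate $O(\log n/n)$.

Finally, a continuous metric is within a factor $e^{\epsilon}$ of a smooth one, for any $\epsilon>0$. Such a change moves each $e_{n,i}/n$, and hence $P_n$, by at most $\epsilon$. So $(P_n)$ is uniformly Cauchy. Since $\chi_n=nR_nP_n(1)+O(n^m\log n)$, the sequence $\chi_n/n^d$ also converges. ∎

## 5. Proof of Theorem C

Let $Y/\mathbb Q$ be an elliptic curve with origin $o$ and a rational point $y$ of infinite order. Put $M=\mathcal O(o)$ and $N=\mathcal O(y-o)$. Extend them to smooth Hermitian line bundles $\overline{\mathcal M},\overline{\mathcal N}$ on a regular model $\mathcal Y$.

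Take $\mathcal X=\operatorname{Proj}\operatorname{Sym}(\mathcal M\oplus\mathcal N)$, and $\mathcal L=\mathcal O(1)$ with its Fubini–Study metric. Then
$$E_n=\bigoplus_{i=1}^nH^0\big(\mathcal Y,i\mathcal M+(n-i)\mathcal N\big),$$
and the $i$-th summand has rank $i$. So $L$ is big. It is nef because $M$ and $N$ are nef. Averaging over the fibrewise circle action shows that the components of $s\in E_n$ satisfy $\|s_i\|_{\mathcal Y}\le2^{n/2}\|s\|$.

Let $\langle\ ,\rangle$ be the Néron–Tate pairing attached to $M$. On $Y(\overline{\mathbb Q})$,
$$h_{\overline{\mathcal M}}(x)=\langle x,x\rangle+O(1),\qquad h_{\overline{\mathcal N}}(x)=-2\langle x,y\rangle+O(1).$$
Suppose $s_1\ne0$. Choose a torsion point $z$ such that $s_1$ does not vanish at $x=(n-1)y+z$. Then
$$-\log\|s_1\|_{\mathcal Y}\le h_{\overline{\mathcal M}}(x)+(n-1)h_{\overline{\mathcal N}}(x)=-(n-1)^2\langle y,y\rangle+O(n).$$
Every subset of $E_n$ spanning $E_{n,\mathbb Q}$ contains a section with $s_1\neq0$. Hence
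$$e_{n,R_n}\le-\langle y,y\rangle n^2+O(n),$$
and $\langle y,y\rangle>0$. ∎

A related Néron–Tate boundary effect, for Yuan's concave transform, is studied by Ye [Ye].
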